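\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\begin{center}\large
\underline{Exact many-frequency localized excitations in Hamiltonian lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT

Localized excitations with two incommensurate frequencies have been seen in simulations of Klein-Gordon lattices. They are expected to decay, because infinitely many of their combination frequencies lie in the phonon band. We prove that these resonances do not force a decay. For every lattice dimension, every harmonic nearest neighbour coupling and every phonon gap there is a smooth convex on-site potential with an exact, exponentially localized two-frequency solution. At weak coupling such potentials can be found arbitrarily $\cC^2$-close to the $\Phi^4$ potential. The proof cancels all radiation by adjusting the potential near the turning points of two particles. In dimension $d\ge2$ a second construction, based on symmetry, gives $\binom d{\lfloor d/2\rfloor}$ frequencies without any adjustment, for even potentials which are harmonic near the minimum.

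\medskip\noindent PACS number(s): 63.20.Pw; 63.20.Ry

\section{Introduction}

Flach, Kladko and Willis \cite{fkw} studied nonlinear localized excitations (NLEs, or discrete breathers) of the two-dimensional $\Phi^4$ lattice numerically. They found that periodic orbits and two-dimensional tori of a few-particle reduced problem reappear, to high accuracy, as NLEs of the full lattice.

For periodic orbits there is now a rigorous theory. MacKay and Aubry \cite{ma} proved existence at weak coupling in any dimension. Bambusi \cite{bam} proved stability over exponentially long times, and asymptotic stability in certain chains.

For tori the obstacle is that the numbers $k_1\omega_1+k_2\omega_2$ are dense when $\omega_1/\omega_2$ is irrational. Infinitely many of them are therefore phonon frequencies. It was concluded in \cite{flach,fkw} that many-frequency NLEs have a finite lifetime. The review \cite{fw} allows for nongeneric exceptions.

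The known quasiperiodic breathers avoid this obstacle in one of two ways. The first is to have no propagating phonons. This is the case for purely anharmonic coupling \cite{yuan}, for lattices resting at a maximum of the potential \cite{fls}, and for certain disordered or inhomogeneous lattices \cite{fsw}. The second is to use additional structure, such as the phase invariance of the discrete nonlinear Schr\"odinger equation \cite{ja} or the integrability of the Ablowitz-Ladik lattice (see \cite{fw}). Multifrequency solitary waves with finitely many harmonics are also known for phase invariant fields with point nonlinearities \cite{kom}. We know of no earlier exponentially localized quasiperiodic solution of a translation invariant Klein-Gordon lattice about a stable equilibrium with a phonon band of positive width.

Here we construct such solutions in every dimension and for every band. For suitable potentials the correspondence between tori and NLEs thus becomes exact and holds for all times. The mechanism is as follows. Two neighbouring particles oscillate with different frequencies, so the height of the turning point of each varies from one swing to the next. A small change of the potential near these heights gives the particle a kick that depends on the swing. There is enough freedom in these kicks to cancel every resonant harmonic.

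Section 2 contains the model, the theorems and the construction by symmetry. Section 3 contains the main construction, with the estimates of higher derivatives deferred to the Appendix. The scope of the results is discussed in Section 4.

\section{Model, results, solutions from symmetry}

We consider
\begin{equation}\label{kg}
\ddot X_R+V'(X_R)=C(\Delta X)_R,\qquad
(\Delta X)_R=\sum_{|R'-R|=1}(X_{R'}-X_R),
\end{equation}
with $R\in\Z^d$, $C>0$, $V'(0)=0$ and $V''(0)=\omega_0^2\ge0$. The squared phonon frequencies fill $[\omega_0^2,\omega_0^2+4dC]$.

A \emph{$p$-frequency NLE} is a solution $X_R(t)=u_R(\omega t)$ with the following properties. The functions $u_R$ are smooth on $\T^p=(\R/2\pi\Z)^p$, and their Fourier supports generate $\Z^p$. The components of $\omega$ are rationally independent. Finally, $\sup_t(|X_R|+|\dot X_R|)$ decays exponentially in $|R|$.

For a single oscillator let $z(t,a)$ be the motion with $z(0)=a>0$, $\dot z(0)=0$. We only use amplitudes $a$ in the family of periodic orbits surrounding the origin, and denote the period by $T(a)$. The well is \emph{non-isochronous} if $T$ is not constant.

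\begin{theorem}\label{t1}
Let $d\ge1$, $C>0$ and $\omega_0\ge0$. There is an even $V\in\cC^\infty(\R)$, with $V''\ge\omega_0^2$ everywhere and $V=\omega_0^2z^2/2$ near $0$, for which \eqref{kg} has a two-frequency NLE.
\end{theorem}

\begin{theorem}\label{t2}
Let $d\ge1$ and $\omega_0>0$. Let $V_0\in\cC^\infty(\R)$ equal $\omega_0^2z^2/2$ near $0$ and have a non-isochronous well. For every $r\in\mathbb N$ and all sufficiently small $C>0$ there is $W\in\cC_c^\infty(\R\setminus\{0\})$, with $\sup|W^{(j)}|\le C^{\,r}$ for $j\le r$, such that \eqref{kg} with $V=V_0+W$ has a two-frequency NLE.
\end{theorem}

Expanded about a minimum, the potential of \cite{fkw} is $z^2-z^3+z^4/4$. Cutting off the last two terms smoothly for $|z|\lesssim\rho$ changes it by $O(\rho)$ in $\cC^2$, and the period still diverges at the separatrix. So Theorem \ref{t2} applies arbitrarily $\cC^2$-close to that potential.

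\begin{theorem}\label{t3}
Let $d\ge2$, $\omega_0>0$ and $p=\binom d{\lfloor d/2\rfloor}$. Let $V$ be smooth, even, and equal to $\omega_0^2z^2/2$ near $0$. Take $p$ amplitudes with $T'(a)\ne0$, $\omega_0T(a)\notin2\pi\Z$ and rationally independent frequencies. For all sufficiently small $C$, equation \eqref{kg} has a $p$-frequency NLE with these frequencies.
\end{theorem}

\begin{proof}
Label the amplitudes $a_A$ by the subsets $A\subset\{1,\dots,d\}$ with $\lfloor d/2\rfloor$ elements. Let $S_A$ be the set of sites with $R_i=\pm1$ for $i\in A$ and $R_i=0$ otherwise. At $C=0$ put $X^A_R=z(t,a_A)\prod_{i\in A}R_i$ on $S_A$, and $X^A_R=0$ elsewhere.

Under the stated conditions on $T$, the theorem of \cite{ma} continues $X^A$ to small $C$. The continuation has the same period, is even in time, is exponentially localized, differs from the original by $O(C)$ uniformly, and is locally unique. By uniqueness it is odd under $R_i\to-R_i$ for each $i\in A$. If $A'\ne A$, then some $i\in A$ is not in $A'$. So $S_{A'}$ lies in the hyperplane $R_i=0$, on which $X^A$ vanishes.

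Consider $X=\sum_AX^A$. At a site of some $S_A$ only one summand is nonzero. At every other site all summands are $O(C)$, and $V'$ is linear in that range. Hence $V'(X_R)=\sum_AV'(X_R^A)$ at all sites, and $X$ solves \eqref{kg}.
\end{proof}

These solutions generate no combination frequencies. The solutions of Theorems \ref{t1} and \ref{t2} do, and their construction uses no spatial symmetry.

\section{The interacting case}

\subsection{Model specification, choice of frequencies}

We solve, for small $\ep>0$,
\begin{equation}\label{scaled}
\ddot X+(V_0+W)'(X)+\ep\cB X=0,\qquad \cB=\mu-\Delta ,
\end{equation}
where $V_0=\Omega^2z^2/2$ near $0$. From now on $z(t,a)$ and $T(a)$ refer to $V_0$. There are two cases.

\emph{Case I} (Theorem \ref{t2}). Here $\mu=0$, $\Omega=\omega_0$ and $\ep=C$. Put $\cZ=\Z^2$, $\tau=T$, $\varsigma=1$.

\emph{Case II} (Theorem \ref{t1}). Here $\mu=\omega_0^2/C$ and $\Omega=0$. We take $V_0$ smooth and even, zero on $[-1,1]$, with $V_0''>0$ elsewhere, and we require $W$ to be even. Put $\cZ=\{k\in\Z^2:k_1+k_2\text{ odd}\}$, $\tau=T/2$, $\varsigma=-1$.

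In both cases $z(t+\tau(a),a)=\varsigma z(t,a)$. Hence, with $z_a=\partial_az$,
\begin{equation}\label{mono}
\dot z(t+\tau)=\varsigma\dot z(t),\qquad z_a(t+\tau)=\varsigma\bigl(z_a(t)-\tau'\dot z(t)\bigr).
\end{equation}
There is an open interval of amplitudes on which
\begin{equation}\label{nd}
\tau'(a)\ne0,\qquad \int_0^{\tau}\dot z(t,a)e^{-i\Omega t}\,dt\ne0 .
\end{equation}
In Case II the integral equals $-2a$, and $T\to\infty$ as $a\downarrow1$. In Case I let $a_0$ be maximal such that $T=2\pi/\Omega$ on $(0,a_0]$. At $a_0$ the integral is nonzero, because $\dot z\sin\Omega t\le0$. There are amplitudes with $T'\ne0$ arbitrarily close to $a_0$, which proves the claim.

For $a_1\ne a_2$ in this interval put
\[
\omega_j=2\pi/T(a_j),\qquad U_j(\theta_j)=z(\theta_j/\omega_j,a_j),\qquad D=\omega_1\partial_1+\omega_2\partial_2 .
\]
Let $\cE$ be the space of smooth even functions $\T^2\to\R^2$ with Fourier support in $\cZ$. Scalar functions act on vectors componentwise. Then $U=(U_1,U_2)\in\cE$ and $D^2U+V_0'(U)=0$. Put $L_0=D^2+V_0''(U)$. We often treat only the first component; the second follows by exchanging indices.

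Use the coordinates
\[
\theta=(\omega_1t,\ s+\omega_2t),\qquad D=\partial_t,\quad\partial_2=\partial_s .
\]
The modes $k\in\cZ$ with a given $k_2$ span a \emph{fibre}. It consists of the functions $e^{ik_2s}\phi(t)$ with
\begin{equation}\label{fibre}
\phi(t+\tau)=e^{i\nu\tau}\phi(t)=\varsigma e^{i\kappa\tau}\phi(t),\qquad \nu=k\cdot\omega,\quad|\kappa|\le\pi/\tau .
\end{equation}
Here $\kappa=l\cdot\omega$ for some $l\in\cZ+\cZ$ with $l_2=k_2$. On a fibre $L_0$ acts as $\partial_t^2+V_0''(z)$. By \eqref{mono} and variation of constants it has an inverse of norm $O(\kappa^{-2})$ if $\kappa\ne0$. If $\kappa=0$, its kernel is spanned by the odd function $\dot z$.

Call a compact interval $I$ a \emph{window} of an even function $H$ on $\T$ if $H^{-1}(I)$ consists of one interval in $(0,\pi)$ and its mirror image, each mapped onto $I$ with $H'\ne0$. A compact interval in the interior of a window is a window of every even function sufficiently $\cC^1$-close to $H$.

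\begin{lemma}\label{freq}
The amplitudes can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] For some $\gamma>0$ we have $|k\cdot\omega|\ge\gamma\jb k^{-3}$ for $k\ne0$, and $|k\cdot\omega-\Omega|\ge\gamma\jb k^{-3}$ for $k\in\cZ$. In Case I, $k\cdot\omega\ne2\Omega$ for all $k$. Here $\jb k=(1+|k|^2)^{1/2}$.
\item[(ii)] $L_0$ is a bijection of $\cE$.
\item[(iii)] Let $w\in\cE$ solve $L_0w=(U_2,U_1)-(2d+\mu)U$. Then $H_1(s)=w_1(0,s)$ and $H_2(s)=w_2(s,0)$ each have a window.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an amplitude satisfying \eqref{nd}, with frequency $\omega_*$ and profile $U_*$. The region $0<\omega_1-\omega_*<\delta$, $\delta<\omega_2-\omega_1<2\delta$ has area $\delta^2$. Requiring $|k\cdot\omega|\ge\delta^2|k|^{-3}$ for all $k\ne0$ removes area $O(\delta^3)$. The other conditions in (i) hold almost everywhere. So (i) can be satisfied in this way for every small $\delta$.

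On a fibre with $k_2\ne0$ the inverse of $L_0$ is then $O(|k_2|^6)$. On the fibre $k_2=0$, $L_0$ is invertible on even functions. This gives a solution which is smooth in $s$, and the equation gives smoothness in $t$. So (ii) holds.

For (iii) note that
\[
D(DU_1\,Dw_1-D^2U_1\,w_1)=DU_1\,\bigl(U_2-(2d+\mu)U_1\bigr).
\]
Invert $D$ and put $\theta_1=0$:
\[
V_0'(a_1)H_1(s)=\text{const}+\sum_{k:\,k_2\ne0}\frac{k_1\omega_1}{k\cdot\omega}\,\hat U_1(k_1)\hat U_2(k_2)e^{ik_2s}.
\]
Suppose $k_1+k_2\ne0$. Then either $|k\cdot\omega|\ge\omega_1/2$ or $|k|\ge\omega_1/(4\delta)$. In both events $|k\cdot\omega|\ge\text{const}\,|k|^{-5}$, uniformly in $\delta$. So these terms have a sum which stays bounded in $\cC^1$ as $\delta\to0$. The terms with $k_1=-k_2$ all carry the large factor $\omega_1/(\omega_1-\omega_2)$.

After subtracting a constant and rescaling, $H_1$ therefore tends in $\cC^1$ to the convolution $U_**U_*$. Since $U_*$ is even and strictly decreasing on $(0,\pi)$,
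\[
(U_**U_*)'(s)=\int_0^\pi U_*'(\sigma)\,[U_*(s-\sigma)-U_*(s+\sigma)]\,d\sigma<0\qquad(0<s<\pi).
\]
Hence $H_1$, and likewise $H_2$, has a window when $\delta$ is small.
\end{proof}

The amplitudes and frequencies are now fixed. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\ep$.

\subsection{The reduced problem}

Split $\Z^d$ into a pair $S$ of neighbouring sites and its complement $E$, and write $\cB$ in blocks. For $|\nu^2-\Omega^2|\ge\ep^{1/2}$ define the real symmetric $2\times2$ matrix
\begin{equation}\label{Q}
Q(\nu)=\ep\cB_{SS}-\ep^2\cB_{SE}(\Omega^2-\nu^2+\ep\cB_{EE})^{-1}\cB_{ES}.
\end{equation}
For the remaining $\nu$ interpolate linearly in $\nu^2$. Then $Q$ is even, and
\begin{equation}\label{lip}
|Q(\nu)|\lesssim\ep,\qquad|Q(\nu)-Q(\nu')|\lesssim\ep|\nu-\nu'|.
\end{equation}
We also write $Q$ for the Fourier multiplier $Q(k\cdot\omega)$. The \emph{reduced problem} is to find $u\in\cE$ and $W$ with
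\begin{gather}
D^2u+(V_0+W)'(u)+Qu=0,\label{red}\\
\hat u(k)=0\quad\text{for }k\in\cZ_\ep:=\{k\in\cZ:|(k\cdot\omega)^2-\Omega^2|<\ep^{1/2}\}.\label{gap}
\end{gather}
Condition \eqref{gap} expresses the absence of radiation.

\begin{lemma}\label{approx}
There is $u^\ep=U+\ep w+O(\ep^2)\in\cE$ which satisfies \eqref{gap}, and satisfies \eqref{red} with $W=0$ up to $O(\ep^M)$ for every $M$. The bounds hold in every $\cC^m$.
\end{lemma}

\begin{proof}
By Lemma \ref{freq}(i), $\jb k\gtrsim\ep^{-1/12}$ on $\cZ_\ep$. So for a function bounded in every $\cC^m$, the part with modes in $\cZ_\ep$ is $O(\ep^M)$ for every $M$.

Off $\cZ_\ep$ expand \eqref{Q} in a Neumann series. The coefficients and remainders grow at most polynomially in $k$, again by Lemma \ref{freq}(i). Thus $Q$ has an asymptotic expansion in powers of $\ep$ as an operator on $\cE$. By Lemma \ref{freq}(ii), equation \eqref{red} with $W=0$ has a formal solution $U+\ep w+\dots$. Sum it by Borel's lemma and delete the modes in $\cZ_\ep$.
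\end{proof}

Let $\|\cdot\|_m$ be the $H^m$ norm on $\T^2$, $\T$ or $\R$, also for pairs of functions. On $\T^2$ we use in addition
\[
\|f\|_{m,p}^2=\sum_k\jb k^{2m}\jb{k\cdot\omega}^{2p}|\hat f(k)|^2,\qquad p=\pm1,
\]
and call the corresponding spaces $H^{m,p}$. Fix a small compact neighbourhood $\mathcal N$ of $\{a_1,a_2\}$ with $0\notin\mathcal N$. In Case II add its mirror image, and arrange that $V_0''>0$ on $\mathcal N$.

\begin{proposition}
For every $r$ and all sufficiently small $\ep$, the problem \eqref{red}, \eqref{gap} has a smooth solution with $\operatorname{supp}W\subset\mathcal N$ and $\|(u-u^\ep,W)\|_{r}\le\ep^{r}$.
\end{proposition}

\subsection{The correspondence principle}

We first deduce Theorems \ref{t1} and \ref{t2} from the Proposition, taking $r$ large. On $S$ use the two components of $u$. On $E$ put $\hat u_E(k)=0$ for $k\notin\cZ\setminus\cZ_\ep$, and otherwise
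\[
\hat u_E(k)=-\ep\bigl(\Omega^2-(k\cdot\omega)^2+\ep\cB_{EE}\bigr)^{-1}\cB_{ES}\,\hat u(k).
\]
Since $\cB$ couples only neighbours, the Neumann series gives
\[
|\hat u_R(k)|\lesssim(\|\cB\|\ep^{1/2})^{\operatorname{dist}(R,S)}|\hat u(k)| .
\]
So the $u_R$ are smooth and exponentially localized, and they are $O(\ep^{1/2})$ on $E$. There the force $(V_0+W)'$ is exactly $\Omega^2z$. Hence $X_R=u_R(\omega t)$ satisfies \eqref{scaled} on $E$. It does so on $S$ by \eqref{Q}, \eqref{red} and \eqref{gap}. The modes $(1,0)$ and $(0,1)$ are present, because $\hat U_j(1)\ne0$ by monotonicity.

In Case I this proves Theorem \ref{t2}. In Case II the function $X(\sqrt{C/\ep}\,t)$ solves \eqref{kg} with
\[
V=\tfrac12\omega_0^2z^2+(C/\ep)(V_0+W).
\]
Since $V_0+W$ is convex for small $\ep$, Theorem \ref{t1} follows. It remains to prove the Proposition.

\subsection{Response to kicks at the turning points}

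For a small $\eta>0$, independent of $\ep$, define the slow modes and the band modes by
\[
\cZ_s=\{k\in\cZ+\cZ:|k\cdot\omega|\le\eta\},\qquad
\cZ_b=\{k\in\cZ:\bigl||k\cdot\omega|-\Omega\bigr|\le\eta\}.
\]
These sets are disjoint, and $\cZ_\ep\subset\cZ_b$ for small $\ep$. Let $P$, $P_s$, $P_b$ be the Fourier projections onto $\cZ$, $\cZ_s$, $\cZ_b$. Put
\[
(\Pi v)_j=U_j'\,P_s(U_j'v_j).
\]

For small $\eta$ the operator $G_0=(L_0+\Pi)^{-1}$ is bounded from $H^{0,-1}$ to $H^{0,1}$, on functions with Fourier support in $\cZ$. Indeed, on fibres with $|\kappa|>\eta$ we have $\Pi=0$ and $L_0$ is uniformly invertible. On the other fibres, conjugation by $e^{i\kappa t}$ gives $(\partial_t+i\kappa)^2+V_0''(z)$ plus a positive multiple of the orthogonal projection onto $\dot z$. This is invertible at $\kappa=0$, hence for small $\kappa$.

For a pair $c=(c_1,c_2)$ of even functions on $\T$ define the kick operator $J$, and define two further operators, by
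\begin{gather*}
(Jc)_1=P\,[2\pi\delta(\theta_1)c_1(\theta_2)],\\
(\Phi_0v)_1=P_s(U_1'\,Dv_1-DU_1'\,v_1),\qquad
(\Theta_0F)_1=P_s(\partial_2w_1\,F_1).
\end{gather*}
The operator $J$ is bounded from $L^2$ to $H^{0,-1}$. The operators $J$, $G_0$, $\Phi_0$ preserve $k_2$ in the first component. So the first components of
\[
\Phi_0G_0Jc,\qquad\Theta_0Jc,\qquad P_bG_0Jc
\]
have, on $\cZ_s$, $\cZ_s$ and $\cZ_b$ respectively, the Fourier coefficients
\begin{equation}\label{symbols}
\alpha_1(k\cdot\omega)\,\hat c_1(k_2),\qquad \widehat{H_1'c_1}(k_2),\qquad\beta_1(k\cdot\omega)\,\hat c_1(k_2).
\end{equation}
Here $\alpha_1$ and $\beta_1$ are continuous, real, even, and independent of $\eta$.

We claim that $\alpha_1(0)\ne0$ and $\beta_1(\Omega)\ne0$. On a fibre, the response $\phi$ to the kicks is continuous, and $\dot\phi$ has a prescribed nonzero jump at $t=0$.

For $\kappa=0$, continue $z_a$ from $(0,\tau)$ by \eqref{fibre}. By \eqref{mono} the result is continuous, and its derivative jumps by $\tau'\ddot z(0)\ne0$. So $\phi$ is a nonzero multiple of this function, plus the multiple of $\dot z$ which makes $\Pi\phi=0$. Its Wronskian with $\dot z$ is a nonzero constant. Thus $\alpha_1(0)\ne0$.

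For $\nu=\Omega$, continue $\dot z$ from $(0,\tau)$ by \eqref{fibre}. The result is continuous, since $\dot z(0)=\dot z(\tau)=0$. Its derivative jumps by $\ddot z(0)(1-\varsigma e^{-i\Omega\tau})\ne0$. So $\phi$ is a nonzero multiple of it, and $\beta_1(\Omega)\ne0$ by \eqref{nd}.

For small $\eta$ we may therefore divide by these multipliers and put
\[
\cT_0=(\alpha^{-1}\Phi_0G_0,\ \Theta_0,\ \beta^{-1}P_bG_0).
\]
This operator takes values in the $L^2$ space $\cY$ of triples $Y=(p,q,b)$ of $\R^2$-valued functions of the following kind: $p$ is even and $q$ is odd, both with modes in $\cZ_s$, and $b$ is even with modes in $\cZ_b$.

Fix nested intervals $I_j\subset\operatorname{int}\hat I_j$ in the interior of a window of $H_j$. Choose smooth functions $\psi_j$ even and $\tilde\psi_j$ odd, supported in $H_j^{-1}(\operatorname{int}I_j)$, such that $\psi_j$ and $H_j'\tilde\psi_j$ have mean one. Define
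\[
(\Psi Y)_1(s)=\psi_1(s)\,(p_1+b_1)(0,s)+\tilde\psi_1(s)\,q_1(0,s).
\]
On $\cZ_s\cup\cZ_b$ the map $k\mapsto k_2$ is boundedly many to one and $\jb k\asymp\jb{k_2}$. Hence $\|\Psi Y\|_m\lesssim\|Y\|_m$ for all real $m$.

\begin{lemma}\label{sample}
For small $\eta$ we have $\|\cT_0J\Psi-1\|\le1/4$ on $\cY$.
\end{lemma}

\begin{proof}
By \eqref{symbols}, the matrix element from mode $k-l$ to mode $k$ is $\hat g(l_2)$, where $g$ is one of $\psi_1$, $\tilde\psi_1$, $H_1'\psi_1$, $H_1'\tilde\psi_1$. The terms with $l=0$ give the identity, because $\tilde\psi_1$ and $H_1'\psi_1$ are odd.

The norm of the rest is at most a constant times $\sum_g\sum_l|\hat g(l_2)|$. The inner sum runs over those $l\ne0$ for which $l\cdot\omega$ is within $2\eta$ of $\{0,\pm\Omega,\pm2\Omega\}$. There are at most five such $l$ for each $l_2$. By Lemma \ref{freq}(i), each fixed $l$ drops out as $\eta\to0$. The sum tends to zero by dominated convergence.
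\end{proof}

From here on $\eta$ is fixed, with $2\eta<\min_j\omega_j$.

\subsection{Adjusting the potential}

Our unknown is $x=(v,W)$, with $u=u^\ep+v$. Here $v\in\cE$ satisfies $P_bv=0$, and $W$ is smooth, supported in $\mathcal N$, and even in Case II. Then \eqref{gap} holds automatically. Call $x$ \emph{admissible} if $\|x\|_{10}\le\ep^2$. In that case $u=U+\ep w+O(\ep^2)$ in $\cC^8$. All estimates below are uniform in admissible $x$.

For each $s$ the function $t\mapsto u_1$ has a nondegenerate maximum at a time $t_1(s)=O(\ep)$. Write its value as $a_1+\ep\tilde H(s)$. Then $\tilde H$ is even and $\tilde H=H_1+O(\ep)$ in $\cC^3$. So $I=I_1$ and $\hat I=\hat I_1$ are windows of $\tilde H$. Every $c_1$ in the range of $\Psi$ can be written uniquely as
\[
c_1=f\circ\tilde H,\qquad\operatorname{supp}f\subset I .
\]

We convert $f$ into a potential by Abel inversion, as in the classical determination of a potential from its period function \cite{ll}. Let
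\[
\cI f(y)=\int_0^\infty f(y-\sigma)\,\sigma^{-1/2}d\sigma,\qquad\text{so that }\ \cI(\cI f)'=\pi f .
\]
Fix $\zeta\in\cC_c^\infty(\R)$ equal to one near the range of $H_1$, and put
\[
W[f](z)=n_1\ep^{1/2}(\zeta\,\cI f)\Bigl(\frac{z-a_1}\ep\Bigr),\qquad n_1=\frac{\sqrt{2V_0'(a_1)}}{\omega_1}.
\]
The kernel of $\cI$, smoothly truncated at large $\sigma$, has a Fourier transform that decays like the power $-1/2$. Hence
\begin{equation}\label{half}
\|\zeta\cI f\|_{m+1/2}\lesssim\|f\|_m\qquad(\operatorname{supp}f\subset I,\ m\in\R).
\end{equation}
Finally define a layer on the curve of turning points:
\[
\delta_u=n_1\pi\,\bigl(2/|\partial_t^2u_1(t_1(s),s)|\bigr)^{1/2}\,\delta(t-t_1(s)).
\]

\begin{lemma}\label{abel}
There is $\varrho_0>0$ such that, for $0<\varrho\le\varrho_0$ and smooth $f$ supported in $I$,
\begin{multline*}
\|W[f]'(u_1)-(f\circ\tilde H)\,\delta_u\|_{0,-1}+\|W[f]'(u_2)\|_{0,-1}\\
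\lesssim\ep^{1/4}\bigl(\varrho^{1/2}\|f\|_0+\varrho^{-3}\|f\|_{-1/2}\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By the Morse lemma there is a coordinate $\xi$ near $t=t_1(s)$ with
\[
u_1=a_1+\ep(\tilde H(s)-\xi^2),\qquad dt=\ep^{1/2}\jmath\,d\xi .
\]
The functions $\jmath$, $1/\jmath$ and $\partial_t\jmath$ are bounded, and $\jmath=(2/|\partial_t^2u_1|)^{1/2}$ at $\xi=0$. We have $W[f]'(u_1)=n_1\ep^{-1/2}(\cI f)'(\tilde H-\xi^2)$. This vanishes outside a fixed interval $|\xi|\le\xi_0$, because $\cI f=0$ below $I$.

For $\xi>0$ put
\[
\Gamma(\xi,s)=\int_\xi^\infty(\cI f)'(\tilde H(s)-\xi_1^2)\,d\xi_1 .
\]
Then $2\Gamma(0,s)=\pi f(\tilde H(s))$. For a test function $g$, integration by parts gives
\[
\iint\bigl[W[f]'(u_1)-(f\circ\tilde H)\delta_u\bigr]g\,dt\,ds
=n_1\iint\operatorname{sgn}(\xi)\,\Gamma(|\xi|,s)\,\partial_\xi(\jmath g)\,d\xi\,ds .
\]
The $L^2(d\xi\,ds)$ norm of $\partial_\xi(\jmath g)$ is $\lesssim\ep^{1/4}\|g\|_{0,1}$. It remains to bound $\Gamma$ in the same norm.

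\emph{The region $\xi\le\varrho$.} Exchange the integrals in $\Gamma$ and use
\[
\int_{\xi^2}^\sigma\frac{d\sigma_1}{\sqrt{\sigma_1(\sigma-\sigma_1)}}=2\arccos\frac\xi{\sqrt\sigma}.
\]
After an integration by parts this gives
\[
\Gamma(\xi,s)=\frac12\int_{\xi^2}^\infty f(\tilde H(s)-\sigma)\,\frac{\xi\,d\sigma}{\sigma\sqrt{\sigma-\xi^2}} .
\]
The kernel under the integral is positive and has mass $\pi$. On $\tilde H^{-1}(\hat I)$ we may use $\tilde H$ as the variable, and Young's inequality bounds the $L^2(ds)$ norm by a constant times $\|f\|_0$. For other $s$ only $\sigma\ge\operatorname{dist}(I,\partial\hat I)$ contributes. The kernel is bounded there if $\varrho_0$ is small, so $|\Gamma|\lesssim\|f\|_0$. This region contributes $O(\varrho^{1/2}\|f\|_0)$.

\emph{The region $\xi\ge\varrho$.} Here we write
\[
\Gamma(\xi,s)=\frac{\cI f(\tilde H-\xi^2)}{2\xi}-\int_\xi^\infty\frac{\cI f(\tilde H-\xi_1^2)}{2\xi_1^2}\,d\xi_1 .
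\]
For each $s$ the $L^2(d\xi)$ norm is $\lesssim\varrho^{-3}\|\zeta\cI f\|_0$. Now apply \eqref{half}.

\emph{The other particle.} The number $a_1$ is not a critical value of $U_2$. So $|Du_2|\gtrsim1$ wherever $u_2$ is near $a_1$. From $W[f]'(u_2)=D(W[f](u_2))/Du_2$ we obtain
\[
\|W[f]'(u_2)\|_{0,-1}\lesssim\|W[f](u_2)\|_0\lesssim\ep\|f\|_{-1/2}.\qedhere
\]
\end{proof}

Let $W_c$ be the sum of the two potentials obtained in this way from $c_1$ and $c_2$. In Case II take the even part of the sum, which applies $P$ to the resulting force. Put $Kc=W_c'(u)$.

The layer $\delta_u$ differs from $2\pi\delta(\theta_1)$ by $O(\ep)$ in position and in weight. This causes an error $O(\ep^{1/2}\|c\|_0)$ in $H^{0,-1}$. Lemma \ref{abel} with $\varrho=\varrho_0$ therefore gives
\begin{equation}\label{KJ}
\|(K-J)\Psi Y\|_{0,-1}\lesssim\ep^{1/4}\|Y\|_0 .
\end{equation}

\subsection{The linearized problem}

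Let $\cF(x)\in\cE$ be the left side of \eqref{red}. Its derivative is
\[
\cF'(x)(\tilde v,\tilde W)=L\tilde v+\tilde W'(u),\qquad L=D^2+(V_0+W)''(u)+Q .
\]
Write $[x]_m=1+\|x\|_m$. Write $A\preccurlyeq B$ if $A\le\ep^{-M}B$, where $M$ may depend on the Sobolev indices but not on $\ep$ or $x$.

\begin{lemma}\label{inverse}
There is $\ep_0\in(0,1/2)$ with the following property. For $\ep\le\ep_0$, admissible $x$ and $F\in\cE$, there is $h=(\tilde v,\tilde W)$ in the space of unknowns such that
\begin{align}
\|\cF'(x)h-F\|_0&\lesssim\|\cF(x)\|_{3}\,\|h\|_0,\label{defect}\\
\|h\|_m&\preccurlyeq\|F\|_{m+12}+[x]_{m+12}\|F\|_{12}\qquad(m=0,1,2,\dots).\label{tame}
\end{align}
The function $\tilde W$ is supported within $O(\ep)$ of the points $a_j$ (of $\pm a_j$ in Case II).
\end{lemma}

\begin{proof}
Since $L-L_0=O(\ep)$ on $L^2$, the inverse $G=(L+\Pi)^{-1}$ exists, and $G-G_0=O(\ep)$ from $H^{0,-1}$ to $H^{0,1}$.

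As in configuration space KAM theory \cite{sz}, we use the identity $L\partial_ju=\partial_j\cF(x)$. Define
\[
(\Phi g)_j=P_s\Bigl[\partial_ju\cdot Dg-D\partial_ju\cdot g+\sum_ke^{ik\cdot\theta}\,ik_j\hat u(k)\cdot Q_kg\Bigr].
\]
Here $Q_k$ is the multiplier with symbol
\[
Q_k(\nu)=\frac{Q(\nu)-Q(-k\cdot\omega)}{i(\nu+k\cdot\omega)},
\]
set equal to zero where the denominator vanishes. By \eqref{lip}, $|Q_k|\lesssim\ep$. Hence $\Phi-\Phi_0=O(\ep)$ from $H^{0,1}$ to $L^2$. Since $Q$ is symmetric and even,
\begin{equation}\label{green}
P_s(\partial_ju\cdot Lg)=D(\Phi g)_j+P_s(\partial_j\cF(x)\cdot g).
\end{equation}
Put also
\[
\Theta F=\ep^{-1}P_s(\partial_2u_1\,F_1,\ \partial_1u_2\,F_2),\qquad
\cT=(\alpha^{-1}\Phi G,\ \Theta,\ \beta^{-1}P_bG).
\]
Then $\cT-\cT_0=O(\ep)$ from $H^{0,-1}$ to $\cY$. By Lemma \ref{sample} and \eqref{KJ}, for small $\ep$,
\begin{equation}\label{neumann}
\|\cT K\Psi-1\|\le1/2 .
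\end{equation}

The functions $\partial_ju\cdot F$ are odd, so they have mean zero. We may thus define $p_j=D^{-1}P_s(\partial_ju\cdot F)$, with a loss of three derivatives. By \eqref{neumann} there is $c=\Psi Y$ with
\[
\Phi GKc=\Phi GF-p,\qquad\Theta Kc=0,\qquad P_bGKc=P_bGF .
\]
Put $\tilde v=G(F-Kc)$ and $\tilde W=W_c$. Then $P_b\tilde v=0$, $\Phi\tilde v=p$, and
\begin{equation}\label{res}
L\tilde v+Kc-F=-\Pi\tilde v=-(U_1'\ell_1,U_2'\ell_2),\qquad\ell_j=P_s(U_j'\tilde v_j).
\end{equation}

It remains to show that $\ell$ is small. The equation $\Theta Kc=0$ says that
\[
\partial_2P_s\tilde W(u_1)=\partial_1P_s\tilde W(u_2)=0 .
\]
A nonzero $k\in\cZ_s$ has $k_1k_2\ne0$. So both functions $P_s\tilde W(u_i)$ are constant, and
\[
P_s(\partial_ju\cdot Kc)=\partial_jP_s\bigl(\tilde W(u_1)+\tilde W(u_2)\bigr)=0 .
\]
Now multiply \eqref{res} by $\partial_ju$, apply $P_s$, and use \eqref{green}. The terms containing $F$ cancel, leaving
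\[
P_s(\partial_ju\cdot\Pi\tilde v)=-P_s(\partial_j\cF(x)\cdot\tilde v).
\]
The left side equals $\ell_j$ times the mean of $(U_j')^2$, up to $O(\ep\|\ell\|_0)$. Hence $\|\ell\|_0\lesssim\|\cF(x)\|_3\|\tilde v\|_0$, which is \eqref{defect}. The smoothness of $h$ and the bound \eqref{tame} are proved in the Appendix.
\end{proof}

\subsection{NLE solutions}

We finish the proof of the Proposition by a Nash-Moser iteration with an approximate inverse, in the manner of \cite{zeh}. The details are given because the constants depend on $\ep$.

Let $\|x\|_{24}\le\ep^2$, and let $h$ be given by Lemma \ref{inverse} for $F=\cF(x)$. The usual composition estimate gives $\|\cF(x)\|_m\lesssim[x]_{m+12}$. So
\begin{equation}\label{n1}
\|h\|_m\preccurlyeq[x]_{m+24},\qquad\|h\|_{12}\preccurlyeq\|\cF(x)\|_{24}.
\end{equation}
For $\|h'\|_{12}\le1$, Taylor's formula and \eqref{defect} give
\begin{equation}\label{n2}
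\|\cF(x-h')\|_0\lesssim\|h-h'\|_{12}+\|h'\|_{12}^2+\|\cF(x)\|_{12}\|h\|_{12}.
\end{equation}

Let $\Sigma_\lambda$ truncate the Fourier transforms of $\tilde v$ and $\tilde W$ at $\lambda$, and then multiply the second component by a fixed cutoff. The cutoff is supported in $\mathcal N$, equals one near the $a_j$, and is even in Case II. Then $\Sigma_\lambda h$ lies in the space of unknowns, and
\[
\|\Sigma_\lambda h\|_{m+j}\lesssim\lambda^j\|h\|_m,\qquad\|h-\Sigma_\lambda h\|_m\lesssim\lambda^{-j}\|h\|_{m+j}.
\]
Define
\[
x_0=0,\qquad x_{n+1}=x_n-\Sigma_{\lambda_n}h_n,\qquad\lambda_0=\ep^{-A},\qquad\lambda_{n+1}=\lambda_n^{3/2},
\]
where $h_n$ belongs to $x_n$. Put $e_n=\|\cF(x_n)\|_0$.

As long as $\|x_n\|_{24}\le\ep^2$, \eqref{n1} gives $[x_{n+1}]_{m+24}\preccurlyeq\lambda_n^{24}[x_n]_{m+24}$. Since $\prod_{i<n}\lambda_i\le\lambda_n^2$, it follows that
\begin{equation}\label{high}
\|\cF(x_n)\|_m+\|h_n\|_m\le\ep^{-(n+1)M_m}\lambda_n^{48}.
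\end{equation}
The exponent $M_m$ does not depend on $A$ or $n$. We take it so large that $\ep^{-M_m}$ also dominates the constants in the next paragraph.

Let $B\ge60$ be an integer and $m=100B$. Suppose that
\begin{equation}\label{hyp}
\ep^{-(n+1)M_m}\le\lambda_n,\qquad e_n\le\lambda_n^{-B}.
\end{equation}
Then the right side of \eqref{high} is at most $\lambda_n^{49}$. Interpolation gives $\|\cF(x_n)\|_{24}\le\lambda_n^{1-B}$, and so $\|h_n\|_{12}\le\lambda_n^{2-B}$. Also
\[
\|h_n\|_B\le(\|h_n\|_0\|h_n\|_{2B})^{1/2}\le\lambda_n^{-4}.
\]
With \eqref{n2} we obtain
\begin{equation}\label{step}
\|x_{n+1}-x_n\|_B\le\lambda_n^{-3},\qquad
e_{n+1}\le\lambda_n\bigl(\lambda_n^{61-m}+2\lambda_n^{4-2B}\bigr)\le\lambda_{n+1}^{-B-1}.
\end{equation}

Take $B=\max(r,60)$ and $A=\max(2M_{100B},B)$. The first condition in \eqref{hyp} holds for all $n$, since $n+1\le2(3/2)^n$. The second holds at $n=0$ for small $\ep$, by Lemma \ref{approx}. By induction \eqref{step} holds for all $n$, and $\|x_n\|_B\le\sum_i\lambda_i^{-3}\le\ep^B$. So the iteration never stops.

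Now keep $\ep$ and $A$ fixed. For any larger $B$, the first condition in \eqref{hyp} holds for all large $n$. So does the second, by induction on $B$, because \eqref{step} gains one power. Thus $x_n$ converges in every Sobolev norm. The limit is smooth and satisfies $\cF(x)=0$. This proves the Proposition, and with it Theorems \ref{t1} and \ref{t2}.\hfill$\Box$

\section{Discussion}

We have obtained exact, exponentially localized many-frequency NLEs (i) for every dimension and every band of the model \eqref{kg}, (ii) at weak coupling near the $\Phi^4$ potential, and (iii) with a number of frequencies that grows with the dimension. These solutions neither lose energy nor relax to a periodic orbit. The presence of combination frequencies in the phonon band therefore cannot by itself imply a finite lifetime.

In Theorems \ref{t1} and \ref{t2} the two oscillations do interact. Suppose that $w_1=g_1(\theta_1)+g_2(\theta_2)$. The equation for $w_1$ shows that $g_2$ is not constant. Applying $\partial_1\partial_2$ to it then forces $V_0''(U_1)$ to be constant, contrary to $T'\ne0$. So modes with $k_1k_2\ne0$ occur already at order $\ep$, while all modes in the band vanish.

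The limits of the results should be stated as well. Our potentials are exactly harmonic near the minimum, so they are smooth but not analytic. In Theorems \ref{t1} and \ref{t2} they are also tuned to the solution. We do not decide whether the polynomial $\Phi^4$ lattice itself has an exact two-frequency NLE, and we do not contradict the expectation that a generic potential has none. Stability is not addressed. Three or more frequencies in dimensions one and two also remain beyond the present method.

\appendix
\section{}

We prove \eqref{tame}. We use the standard interpolation inequalities and tame estimates for products, compositions and implicit functions \cite{ham}. No further smallness of $\ep$ is needed, so $\ep_0$ is independent of $m$.

Let $\Lambda$ be the multiplier $\jb k$, and let $N\ge2$ be even. The second Sobolev index is suppressed where it is clear. Call a quantity \emph{negligible in $f$} if for every $M$ there is $M'$ such that it is bounded by
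\[
\ep^M\|f\|_N+\ep^{-M'}[x]_{N+10}\|f\|_0 .
\]
This property survives multiplication by any power of $1/\ep$. For real $0\le i<N$, interpolation gives
\begin{equation}\label{a1}
[x]_{N+10-i}\|f\|_i\lesssim\bigl([x]_{N+10}\|f\|_0\bigr)^{1-i/N}\|f\|_N^{i/N},
\end{equation}
which is negligible by Young's inequality.

Call an operator $O$ \emph{regular} if it preserves smoothness, has norm $\preccurlyeq1$ at index $0$, and $\|[\Lambda^N,O]f\|_0$ is negligible for every even $N$. A regular operator satisfies
\begin{equation}\label{a2}
\|Of\|_N\preccurlyeq\|f\|_N+[x]_{N+10}\|f\|_0 .
\end{equation}
Hence sums and products of regular operators are regular.

\medskip
\emph{The operators $G$ and $\cT$.} Fourier multipliers commute with $\Lambda$. Multiplication by $(V_0+W)''(u)$, $U_j'$, $\partial_ju$ or $D\partial_ju$ is regular, by Leibniz' rule and \eqref{a1}. So is the last term of $\Phi$, because
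\[
\sum_k\jb k^{N-i+1}|\hat u(k)|\lesssim[x]_{N-i+3}.
\]
Thus $L+\Pi$, $\Phi$ and $\Theta$ are regular.

The conjugates of $L+\Pi$ by translations of $\T^2$ depend smoothly on the translation, in operator norm. The same then holds for $G$, so $G$ preserves smoothness. In the identity
\[
\Lambda^NGf=G\Lambda^Nf-G[\Lambda^N,L+\Pi]Gf
\]
the last term is negligible in $Gf$. Absorbing it gives \eqref{a2} for $G$. It is then negligible in $f$ as well. So $G$ and $\cT$ are regular.

\medskip
\emph{The operator $K\Psi$.} It suffices to treat $c=(\Psi Y)_1=f\circ\tilde H$. The map $Y\mapsto f$ is bounded on $L^2$ and satisfies \eqref{a2}. So whatever is negligible in $f$ is negligible in $Y$.

We first note that
\begin{equation}\label{a3}
\|W[f]^{(i+1)}(u_j)\|_0\preccurlyeq\|f\|_{i+1/2}\qquad(i\ge0,\ j=1,2).
\end{equation}
Indeed, near $I$ the image of Lebesgue measure under $(u_j-a_1)/\ep$ has bounded density. For $j=1$ this is because $\tilde H(s)-\xi^2$ has no critical value in $\hat I$, and for $j=2$ because $|Du_2|\gtrsim1$. There \eqref{half} applies. Away from $I$, every derivative of $\zeta\cI f$ is bounded pointwise by a constant times $\|f\|_0$.

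Consider a derivative of $W[f]'(u_j)$ of order at most $N$. By the chain rule and interpolation, the coefficient of $W[f]^{(i+1)}(u_j)$ is bounded by a constant times $[x]_{N-i+3}$. By \eqref{a3} and \eqref{a1}, all terms with $i\le N-1$ are negligible in $L^2$.

Since $\partial_1=(D-\omega_2\partial_2)/\omega_1$, we have
\[
\Lambda^N=b_N\partial_2^N+DO_1+O_2,\qquad b_N=(-|\omega|^2/\omega_1^2)^{N/2},
\]
where $O_1$ and $O_2$ are differential operators with constant coefficients and order at most $N-1$. Write $\simeq$ for equality up to terms whose $H^{0,-1}$ norm is negligible in $Y$. As $D$ maps $L^2$ to $H^{0,-1}$,
\[
\Lambda^NW[f]'(u_j)\simeq b_N(\partial_2u_j)^NW[f]^{(N+1)}(u_j)\simeq b_N(\ep^{-1}\partial_2u_j)^N\,W[f^{(N)}]'(u_j).
\]
In the second step the terms with a derivative on $\zeta$ were dropped. They are supported away from $I$ and are $\preccurlyeq\|f\|_0$.

Apply Lemma \ref{abel} to $f^{(N)}$, with $\varrho$ a high power of $\ep$. The error is negligible, by \eqref{a1} with $i=N-1/2$. For $j=2$ nothing else remains. For $j=1$ we have $\ep^{-1}\partial_2u_1=\tilde H'$ on the support of $\delta_u$. Hence
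\[
\Lambda^NW[f]'(u_1)\simeq b_N(\tilde H')^N(f^{(N)}\circ\tilde H)\,\delta_u\simeq b_N\,c^{(N)}\delta_u\simeq(\Psi\Lambda^NY)_1\,\delta_u .
\]
The second step is the chain rule. The third uses Leibniz' rule and the boundedness of $D$ on $\cY$.

Now apply Lemma \ref{abel} to the function $f_N$ defined by $f_N\circ\tilde H=(\Psi\Lambda^NY)_1$. It satisfies $\|f_N\|_0\lesssim\|Y\|_N$ and $\|f_N\|_{-1/2}\lesssim\|Y\|_{N-1/2}$. So $W[f_N]'(u_1)\simeq(\Psi\Lambda^NY)_1\delta_u$ and $W[f_N]'(u_2)\simeq0$. Since $P$ commutes with $\Lambda$, we conclude that
\[
\Lambda^NK\Psi Y\simeq K\Psi\Lambda^NY .
\]
Thus $K\Psi$ is regular.

\medskip
\emph{The inverse.} The operator $O=1-\cT K\Psi$ is regular, and has norm at most $1/2$ by \eqref{neumann}. Therefore, for every even $N$,
\[
\|OY\|_N\le\tfrac34\|Y\|_N+\ep^{-M}[x]_{N+10}\|Y\|_0 ,
\]
with $M$ depending on $N$. Iterating gives
\[
\|O^nY\|_N\le(\tfrac34)^n\bigl(\|Y\|_N+4\ep^{-M}[x]_{N+10}\|Y\|_0\bigr).
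\]
So the Neumann series for $(\cT K\Psi)^{-1}$ converges in every $H^N$ and satisfies \eqref{a2}.

The pair $h$ of Lemma \ref{inverse} is built from this inverse, regular operators, the map $f\mapsto W[f]$, and one application of $D^{-1}$. The last two are controlled by \eqref{half} and Lemma \ref{freq}(i). Hence $h$ is smooth, and
\[
\|h\|_N\preccurlyeq\|F\|_{N+3}+[x]_{N+10}\|F\|_3 .
\]
Choosing an even $N\ge2$ with $m\le N\le m+2$ gives \eqref{tame}.\hfill$\Box$

\end{document}
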